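\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\Hn}{\hat H^{\mathrm n}}
\newcommand{\Gs}{\Gamma_{\mathrm s}}
\newcommand{\hf}{{1/2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\title{The infimum of a bosonic quadratic Hamiltonian:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

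\begin{document}
\maketitle

\begin{abstract}
Derezi\'nski expressed the infimum of a normally ordered bosonic quadratic
Hamiltonian as an integral over the coupling constant, under assumptions that do
not guarantee a ground state. We give a direct proof under the same assumptions.
It rests on a linear Sylvester equation for the off-diagonal block of the
diagonalizing symplectic transformation. The same equation gives, in a few lines,
the implementability criterion of Nam, Napi\'orkowski and Solovej.
\end{abstract}

\section{Introduction}

A {\em normally ordered Bogoliubov Hamiltonian} is built from a Hermitian matrix
$h$, a symmetric matrix $g$ and bosonic creation and annihilation operators:
\begin{equation}\label{formal}
\Hn=\sum h_{ij}\hat a_i^*\hat a_j+\tfrac12\sum g_{ij}\hat a_i^*\hat a_j^*
+\tfrac12\sum\bar g_{ij}\hat a_i\hat a_j .
\end{equation}
In any dimension, this expression defines a semibounded self-adjoint operator if
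\begin{equation}\label{hyp}
h>0,\qquad\|h^{-\hf}g\bar h^{-\hf}\|<1,\qquad\Tr g^*h^{-1}g<\infty .
\end{equation}
Here $h$ and $g$ may be unbounded, and $h$ need not have a spectral gap. Put
\begin{equation}\label{blocks}
S:=\begin{bmatrix}\one&0\\0&-\one\end{bmatrix},\quad
A_0:=\begin{bmatrix}h&0\\0&\bar h\end{bmatrix},\quad
Z:=\begin{bmatrix}0&g\\\bar g&0\end{bmatrix},\quad
A_\sigma:=A_0+\sigma Z .
\end{equation}
Derezi\'nski's theorem \cite[Thms 3.28 (3) and 3.29]{De} states that \eqref{hyp}
implies
\begin{align}
\inf\Hn&=-\frac14\int_0^1\dd\sigma\,
\Tr A_\sigma^\hf\big(A_\sigma^\hf SA_\sigma SA_\sigma^\hf\big)^{-\hf}
A_\sigma^\hf Z\label{main1}\\
&=-\frac12\int_0^1\dd\sigma\,(1-\sigma)\int_{\mathbb R}\frac{\dd\tau}{2\pi}\,
\Tr\big((A_\sigma+\ii\tau S)^{-1}Z\big)^2 .\label{main2}
\end{align}
(We quote the arXiv version of \cite{De}, in which $Z$ is written $GS$. Both
prefactors are printed there as $\frac18$. Section~\ref{one} shows that they must
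be as above.) The meaning of the trace in \eqref{main1} when $g$ is not trace class
is explained in Subsection~\ref{sub-inf}.

The purpose of this note is to give a simple proof of this theorem. Let $p,q$ be
the blocks of the positive symplectic transformation that diagonalizes $A_1$, and
let $\omega$ be the resulting one-particle energy. The block $q$ solves the linear
equation
\[
hq+q\bar\omega=g\bar p .
\]
Pairing it with $q$ shows that $h^\hf q$ and $\omega^\hf q$ are Hilbert--Schmidt,
even when $q$ is not. The classical Hamiltonian is a square, so
$\Hn\geq-\|\omega^\hf q\|_2^2$. The same pairing shows that squeezed vacua built
from truncations of $q$ approach this bound. Using these vectors as trial states
at other values of the coupling constant gives \eqref{main1}.

\subsection{Comparison with literature}

The only earlier proof under \eqref{hyp} known to us is that of \cite{De}. It
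starts from the finite dimensional trace formula of \cite{BD} and turns it into
\eqref{main1} and \eqref{main2} by resolvent calculus. It then shows that
\eqref{main2} converges and depends continuously on $h$. The general case is
reached in four steps, which split off a finite dimensional subspace, discretize
the spectrum of $h$, approximate $g$ by finite rank operators, and remove an energy
cutoff. Our proof of \eqref{main1} needs no finite dimensional theory, no resolvent
integrals, no approximating Hamiltonians and no continuity of the right-hand side
in $h$ or $g$. It occupies Subsections \ref{sub-diag}--\ref{sub-inf}, which include
the classical diagonalization and the construction of $\Hn$
\cite[Thms 3.20 and 3.23]{De}. Subsection~\ref{sub-res} converts \eqref{main1} into
\eqref{main2}.

The diagonalization theorems of \cite{BB,NNS,MSU} also yield the ground state
energy; see \cite{IIMS} for a recent application. Their assumptions make $q$
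Hilbert--Schmidt, which \eqref{hyp} does not.

Subsection~\ref{sub-dyn} treats two further theorems by the same method. The first
is the implementability criterion of \cite[Thm 1 (ii)]{NNS}, see also
\cite[Thm 3.21]{De}. It was proved there with an integral representation of the
square root and an analysis of eigenvalues. We read it off the Sylvester equation,
with a smaller constant. The second says that $\Hn$ implements the classical
dynamics \cite[Thm 3.24]{De}. We do not discuss the results of \cite{De} on
nonpositive $h$, or on Weyl and renormalized Hamiltonians.

Most of our ingredients are known. The proof of Theorem~\ref{diag} follows the
construction of \cite{NNS}, with a polar decomposition added to obtain the positive
transformation of \cite{DG,De}. Estimating a spectral subspace through a Sylvester
equation is the method of Davis and Kahan \cite{DK}. Grubi\v si\'c and Veseli\'c
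\cite{GV} developed it for form perturbations, with Hilbert--Schmidt bounds of the
kind used in Theorem~\ref{shale}. A related nonlinear (Riccati) equation is applied
to the Bose gas in \cite{GMS}. Lemma~\ref{square} expresses the positivity of the
generalized density matrix, which is also behind \cite[Lemma 9]{NNS}. The
expression $-\|\omega^\hf q\|_2^2$ and integration over the coupling constant are
familiar from the random phase approximation \cite{RiS,JLA}. For Hilbert--Schmidt
$q$ the former appears in \cite[Prop. 2.5]{MSU}. The last step of our proof is the
usual variational form of the Hellmann--Feynman argument. Our contribution is the
observation that, thanks to Proposition~\ref{key}, these arguments apply directly
under \eqref{hyp}, without a ground state.

\section{One degree of freedom}\label{one}

This section checks the constants and is not used in the proofs. Let $0\leq g<h$ be
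numbers. Write $h=\omega\cosh2\theta$, $g=\omega\sinh2\theta$, and put
$p=\cosh\theta$, $q=\sinh\theta$. Then
\[
hq+q\omega=gp,\qquad
\Hn=\omega\,(p\hat a+q\hat a^*)^*(p\hat a+q\hat a^*)-\omega q^2,
\]
so that $\inf\Hn=-\omega q^2=\frac12(\omega-h)$.

The trace in \eqref{main1} equals $2\sigma g^2(h^2-\sigma^2g^2)^{-\hf}$, and its
integral is $2(h-\omega)$. This forces the prefactor $-\frac14$. The double
integral in \eqref{main2} equals $\frac{g^2}{2h}+O(g^4)$, while
$\inf\Hn=-\frac{g^2}{4h}+O(g^4)$. This forces the prefactor $-\frac12$.

A sequence of such modes with $h_j=2g_j=2^{-j}$ satisfies \eqref{hyp}. Its block
$q$ is a nonzero multiple of the identity, so the diagonalizing transformation is
not implementable.

\section{Arbitrary dimensions}

\subsection{Notation and assumptions}

Let $\cW$ be a Hilbert space and let $w\mapsto\bar w$ be an antiunitary map onto
its conjugate space $\bar\cW$. Scalar products are antilinear in the first
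argument. For an operator $x$ we set $\bar x\bar w:=\overline{xw}$ and
$x^\#:=\bar x^*$. We write $x>0$ if $x$ is self-adjoint, nonnegative and injective.
The Hilbert--Schmidt scalar product is $(x|y)_2:=\Tr x^*y$, with norm
$\|\cdot\|_2$. The space $\cW\oplus\bar\cW$ carries the conjugation
$J(w,\bar z):=(z,\bar w)$. A bounded invertible operator $R$ on it is
{\em symplectic} if $RJ=JR$ and $R^*SR=S$. The textbook facts that we use are
listed in the Appendix.

We split \eqref{hyp} into two assumptions.
\begin{itemize}
\item[(A)] $h>0$, and $g$ is the form
$(w|g\bar z):=(h^\hf w|k\bar h^\hf\bar z)$ on $\cD:=\Dom h^\hf$, where
$k=k^\#:\bar\cW\to\cW$ satisfies $a:=\|k\|<1$.
\item[(B)] $k\bar h^\hf$ extends to a Hilbert--Schmidt operator $f$.
\end{itemize}
Thus $k=h^{-\hf}g\bar h^{-\hf}$, $f=h^{-\hf}g$ and $\|f\|_2^2=\Tr g^*h^{-1}g$.
Assumption (A) is always in force.

The {\em classical Hamiltonian} $A=A_1$ is the self-adjoint operator of the closed
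form
\begin{equation}\label{formA}
(A_0^\hf\xi|(\one+K)A_0^\hf\zeta),\qquad
K:=\begin{bmatrix}0&k\\\bar k&0\end{bmatrix},\qquad
\xi,\zeta\in\cX:=\cD\oplus\bar\cD .
\end{equation}
We have $\Dom A^\hf=\cX$ and $(1-a)A_0\leq A\leq(1+a)A_0$.

\subsection{Diagonalization of the classical Hamiltonian}\label{sub-diag}

\begin{theorem}\label{diag}
Let $\kappa:=\big(\frac{1+a}{1-a}\big)^\hf$.
\begin{enumerate}
\item[\rm(1)] $A^\hf(A^\hf SASA^\hf)^{-\hf}A^\hf$ extends to a bounded positive
operator. Its square root $R$ is symplectic and $\|R^{\pm1}\|\leq\kappa^\hf$.
\item[\rm(2)] There is $\omega>0$ on $\cW$ such that $A=RA_\dg R$, where
$A_\dg:=\omega\oplus\bar\omega$. Both $R$ and $R^{-1}$ map $\cX$ onto
$\Dom A_\dg^\hf$, and
\begin{equation}\label{forms}
(A^\hf\xi|A^\hf\zeta)=(A_\dg^\hf R\xi|A_\dg^\hf R\zeta),\qquad\xi,\zeta\in\cX .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{factor}, $A^\hf=TA_0^\hf=A_0^\hf T^*$ with $T$ bounded and
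invertible. Hence $C:=A^\hf SA^\hf=TA_0ST^*$ is self-adjoint and injective. Since
$S\cX=\cX$ and $\kappa^{-2}A\leq SAS\leq\kappa^2A$, we have $\Dom C=\Dom A$ and
$\kappa^{-1}\|A\xi\|\leq\|C\xi\|\leq\kappa\|A\xi\|$. The Heinz inequality and
Lemma~\ref{factor} give
\[
A^\hf=V|C|^\hf=|C|^\hf V^*,\qquad\|V^{\pm1}\|\leq\kappa^\hf .
\]
So the operator in (1) extends to $VV^*$. Moreover, $C=|C|^\hf V^*SV|C|^\hf$, which
means that $V^*SV=\sgn C$.

Write $V=RO$ with $O$ unitary. Then $RSR=O(\sgn C)O^*$ has square $\one$, that is,
$SR^2S=R^{-2}$. Taking square roots, we get $SRS=R^{-1}$. Therefore
\[
O(\sgn C)O^*=RSR=S .
\]
It follows that $A_\dg:=O|C|O^*>0$ commutes with $S$. The conjugation $J$ commutes
with $A$ and anticommutes with $S$, so it commutes with $|C|$, $V$, $R$, $O$ and
$A_\dg$. Thus $R$ is symplectic and $A_\dg=\omega\oplus\bar\omega$. The remaining
claims follow from $A_\dg^\hf R=OA^\hf$ and $R^{-1}=SRS$.
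\end{proof}

Since $R$ is positive and symplectic,
\begin{equation}\label{pq}
R^{\pm1}=\begin{bmatrix}p&\pm q\\\pm\bar q&\bar p\end{bmatrix},\qquad
q=q^\#,\qquad p=(\one+qq^*)^\hf,\qquad pq=q\bar p .
\end{equation}
Conversely, every bounded $q=q^\#$ defines a positive symplectic transformation by
\eqref{pq}. With $\xi=\zeta=(w,\bar w)$, identity \eqref{forms} says that the
classical Hamiltonian is a square:
\begin{equation}\label{clsq}
\|h^\hf w\|^2+\Re(w|g\bar w)=\|\omega^\hf pw+\omega^\hf q\bar w\|^2,\qquad w\in\cD .
\end{equation}

\subsection{The Sylvester equation}

Take $\xi=(w,0)$ and $\zeta=R^{-1}(0,\bar z)=(-q\bar z,\bar p\bar z)$ in
\eqref{forms}, with $w\in\Dom h$ and $z\in\Dom\omega$. The result is
\[
(hw|q\bar z)+(w|q\bar\omega\bar z)=(w|g\bar p\bar z).
\]
Let $P_n$ and $Q_n$ be the spectral projections of $h$ and $\bar\omega$ for the
interval $[\frac1n,n]$. Then $x_n:=P_nqQ_n$ satisfies an equation between bounded
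operators:
\begin{equation}\label{sylv}
hx_n+x_n\bar\omega=y_n,\qquad y_n:=h^\hf P_n\,k\,\bar h^\hf\bar pQ_n .
\end{equation}
Differentiating $\ee^{-th}x_n\ee^{-t\bar\omega}$, we find
$x_n=\int_0^\infty\ee^{-th}y_n\ee^{-t\bar\omega}\dd t$. Hence
$\|x_n\|_2\leq\frac n2\|y_n\|_2$, so $x_n$ is Hilbert--Schmidt whenever $y_n$ is.

\begin{proposition}\label{key}
Assume {\rm(B)}. Then $h^\hf q$ and $\omega^\hf q$ are everywhere defined and
Hilbert--Schmidt, and
\begin{equation}\label{energy}
\|h^\hf q\|_2^2+\|\omega^\hf q\|_2^2=(h^\hf q\bar p\,|f)_2 .
\end{equation}
\end{proposition}

\begin{proof}
Here $y_n=h^\hf P_nf\bar pQ_n$ is Hilbert--Schmidt. The scalar product of
\eqref{sylv} with $x_n$ is
\begin{equation}\label{energyn}
\|h^\hf x_n\|_2^2+\|\bar\omega^\hf x_n^*\|_2^2=(h^\hf x_n|f\bar p)_2
\leq\|h^\hf x_n\|_2\|f\bar p\|_2 .
\end{equation}
So both norms on the left are at most $\|f\bar p\|_2$. The sequences $h^\hf x_n$
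and $\bar\omega^\hf x_n^*$ have orthogonal increments, because $P_n$ and $Q_n$
increase. Hence they converge in the Hilbert--Schmidt norm. Since $x_n\to q$ and
$x_n^*\to\bar q$ strongly, and $h^\hf$, $\bar\omega^\hf$ are closed, the limits are
$h^\hf q$ and $\bar\omega^\hf\bar q$. Now let $n\to\infty$ in \eqref{energyn}.
\end{proof}

\subsection{Normally ordered Hamiltonian}

Let $\Gs(\cW)$ be the bosonic Fock space, $\Omega$ its vacuum and $N$ the number
operator. We write $\cF(\cD)$ for the span of the vectors
$\hat a^*(w_1)\cdots\hat a^*(w_l)\Omega$ with $l\geq0$ and $w_j\in\cD$. It is a form
core for $\dd\Gamma(h)$. Each $\Psi\in\cF(\cD)$ involves only finitely many
orthonormal vectors $e_1,\dots,e_m\in\cD$. We complete them to an orthonormal basis
$(e_i)$ of $\cW$ and put $\hat a_i:=\hat a(e_i)$.

Consider a function $\eta(w)=\eta_0(w,w)+\Re\eta_1(w,w)$ on $\cD$, where $\eta_0$ is
a Hermitian form and $\eta_1$ is symmetric and antilinear in both arguments. Both
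forms are determined by $\eta$. The {\em Wick quantization} of $\eta$ is the
quadratic form on $\cF(\cD)$ given by
\begin{equation}\label{wick}
\hat\eta[\Psi]:=\sum_{i,j\leq m}\eta_0(e_i,e_j)(\hat a_i\Psi|\hat a_j\Psi)
+\Re\sum_{i,j\leq m}\eta_1(e_i,e_j)(\hat a_i\Psi|\hat a_j^*\Psi).
\end{equation}
It does not depend on the choice of the $e_i$ and is linear in $\eta$. It is
nonnegative if $\eta_0\geq0$ and $\eta_1=0$.

\begin{lemma}\label{square}
Let $u:\cD\to\cW$ be linear, let $v:\bar\cW\to\cW$ be Hilbert--Schmidt, and let
$\eta(w):=\|uw+v\bar w\|^2$. For $\Psi\in\cF(\cD)$ put
\[
\hat b_{u,v}\Psi:=\sum_{i\leq m}ue_i\otimes\hat a_i\Psi
+\sum_iv\bar e_i\otimes\hat a_i^*\Psi\ \in\ \cW\otimes\Gs(\cW).
\]
Then $\hat\eta[\Psi]=\|\hat b_{u,v}\Psi\|^2-\|v\|_2^2\|\Psi\|^2$. In particular,
$\hat\eta\geq-\|v\|_2^2$.
\end{lemma}

\begin{proof}
We have $(\hat a_i^*\Psi|\hat a_j^*\Psi)=\delta_{ij}\|\Psi\|^2
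+(\hat a_j\Psi|\hat a_i\Psi)$, and $\hat a_i\Psi=0$ unless $i\leq m$. Hence the
series converges, and $\|\hat b_{u,v}\Psi\|^2-\|v\|_2^2\|\Psi\|^2$ equals
\[
\sum_{i,j\leq m}\big((ue_i|ue_j)+(v\bar e_j|v\bar e_i)\big)(\hat a_i\Psi|\hat a_j\Psi)
+2\Re\sum_{i,j\leq m}(ue_i|v\bar e_j)(\hat a_i\Psi|\hat a_j^*\Psi).
\]
This is \eqref{wick}, since $(\hat a_i\Psi|\hat a_j^*\Psi)$ is symmetric in $i,j$.
\end{proof}

Let $\hat H_0$ and $\hat H_1$ be the Wick quantizations of $\|h^\hf w\|^2$ and
$\Re(w|g\bar w)$. Thus $\hat H_0$ is the form of $\dd\Gamma(h)$, and $\hat H_1$ is
the form of the last two terms of \eqref{formal}.

\begin{theorem}\label{exist}
Assume {\rm(B)}. Then $\hat H_1$ extends by continuity to $\Dom\dd\Gamma(h)^\hf$. On
this domain $\hat H_0+\hat H_1$ is the closed form of a self-adjoint operator
$\Hn\geq-\frac12\|f\|_2^2$.
\end{theorem}

\begin{proof}
For $c>a$ we have
\[
2c^2\|h^\hf w\|^2\pm2c\Re(w|g\bar w)
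=\|ch^\hf w\pm f\bar w\|^2+\big(c^2\|h^\hf w\|^2-\|f\bar w\|^2\big).
\]
The last bracket is a nonnegative Hermitian form. So Lemma~\ref{square} gives
$\pm\hat H_1\leq c\hat H_0+\frac1{2c}\|f\|_2^2$. Take $c<1$ to apply the KLMN
theorem, and $c=1$ for the lower bound.
\end{proof}

\subsection{Infimum of the normally ordered Hamiltonian}\label{sub-inf}

Assume (B). For $\sigma\in[0,1]$ the pair $(h,\sigma g)$ also satisfies (A) and
(B). We mark the corresponding objects by the subscript $\sigma$. The operator
under the trace in \eqref{main1} is then $R_\sigma^2Z$. It is trace class only if
$g$ is, so its trace has to be understood as the sum of the traces of its diagonal
blocks. These blocks do not change if we subtract $Z$, and $(R_\sigma^2-\one)Z$
always extends to a trace class operator. Indeed, $Z=A_0^\hf F$ as a form, and the
operators
\begin{equation}\label{XF}
F:=\begin{bmatrix}0&f\\\bar f&0\end{bmatrix},\qquad
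X_\sigma^\pm:=A_0^\hf(R_\sigma^{\pm2}-\one)
=2\begin{bmatrix}h^\hf q_\sigma\bar q_\sigma&\pm h^\hf q_\sigma\bar p_\sigma\\
\pm\bar h^\hf\bar q_\sigma p_\sigma&\bar h^\hf\bar q_\sigma q_\sigma\end{bmatrix}
\end{equation}
are Hilbert--Schmidt by Proposition~\ref{key}. The extension is $(X_\sigma^+)^*F$,
and the trace in \eqref{main1} is
\[
\Tr(R_\sigma^2-\one)Z=(X_\sigma^+|F)_2=4\mu(\sigma),\qquad
\mu(\sigma):=\Re(h^\hf q_\sigma\bar p_\sigma|f)_2 .
\]
Formula \eqref{main1} is therefore contained in the following theorem.

\begin{theorem}\label{main}
Assume {\rm(A)} and {\rm(B)}. Then $\mu$ is nondecreasing on $[0,1]$ and
\[
\inf\Hn=-\|\omega^\hf q\|_2^2=-\int_0^1\mu(\sigma)\,\dd\sigma .
\]
\end{theorem}

\begin{proof}
Let $E(\sigma)$ be the infimum of $\hat H_0+\sigma\hat H_1$. Fix $\sigma\in[0,1]$
and, within this proof, write $p,q,\omega$ for $p_\sigma,q_\sigma,\omega_\sigma$.

\medskip\noindent{\bf Step 1.} {\em Lower bound.}
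By \eqref{clsq}, Lemma~\ref{square} and \eqref{energy}, applied to $(h,\sigma g)$,
\begin{equation}\label{lower}
E(\sigma)\geq-\|\omega^\hf q\|_2^2=\|h^\hf q\|_2^2-\sigma\mu(\sigma).
\end{equation}

\noindent{\bf Step 2.} {\em Upper bound.}
The operator $q_n:=P_nq\bar P_n=q_n^\#$ is Hilbert--Schmidt, because $h^\hf q$ is.
Put $p_n:=(\one+q_nq_n^*)^\hf$. Let $U_n$ implement the corresponding positive
symplectic transformation, and let $\Psi_n:=U_n\Omega\in\Dom N^\hf$. By
\eqref{impl},
\[
\hat a(w)\Psi_n=-U_n\hat a^*(q_n\bar w)\Omega,\qquad
\hat a^*(w)\Psi_n=U_n\hat a^*(p_nw)\Omega .
\]
The first vector vanishes for $w\perp P_n\cW$, so $\Psi_n\in\Gs(P_n\cW)$. Moreover,
\begin{equation}\label{twopoint}
(\hat a(w)\Psi_n|\hat a(z)\Psi_n)=(z|q_nq_n^*w),\qquad
(\hat a(w)\Psi_n|\hat a^*(z)\Psi_n)=-(q_n\bar p_n\bar w|z).
\end{equation}
On $P_n\cW$ the operator $h$ is bounded and $g$ is given by the Hilbert--Schmidt
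operator $h^\hf P_nf\bar P_n$. Hence, for $\hat H_0$ and $\hat H_1$, formula
\eqref{wick} extends by continuity to $\Gs(P_n\cW)\cap\Dom N^\hf$, with sums over a
basis of $P_n\cW$. Inserting \eqref{twopoint}, we obtain
\[
\hat H_0[\Psi_n]=\|h^\hf q_n\|_2^2,\qquad
\hat H_1[\Psi_n]=-\Re(h^\hf q_n\bar p_n|f)_2 .
\]
As $n\to\infty$, $h^\hf q_n=P_nh^\hf q\bar P_n$ tends to $h^\hf q$ in the
Hilbert--Schmidt norm. Also $q_nq_n^*\to qq^*$ strongly and boundedly, so
$p_n\to p$ strongly. Using $\Psi_n$ as trial vectors for $\hat H_0+s\hat H_1$, we
conclude that
\begin{equation}\label{upper}
E(s)\leq\|h^\hf q\|_2^2-s\mu(\sigma)\qquad\text{for all }s\in[0,1].
\end{equation}

\noindent{\bf Step 3.} {\em Comparison of the bounds.}
The choice $s=\sigma$ shows that \eqref{lower} is an equality, which is the first
formula. Subtracting \eqref{lower} from \eqref{upper} gives
$E(s)-E(\sigma)\leq-(s-\sigma)\mu(\sigma)$. The same holds with $s$ and $\sigma$
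exchanged, so
\[
(s-\sigma)\mu(\sigma)\leq E(\sigma)-E(s)\leq(s-\sigma)\mu(s),\qquad
0\leq\sigma<s\leq1 .
\]
Thus $\mu$ is nondecreasing, and $E(0)-E(1)$ lies between its lower and upper
Riemann sums for every partition of $[0,1]$. Since $E(0)=0$, the second formula
follows.
\end{proof}

\subsection{The resolvent formula}\label{sub-res}

\begin{proposition}
Assume {\rm(B)}. For $\tau\neq0$ the operator $(A_\sigma+\ii\tau S)^{-1}Z$ is
Hilbert--Schmidt. The integral in \eqref{main2} converges absolutely, and
\eqref{main2} equals \eqref{main1}.
\end{proposition}

\begin{proof}
By Theorem~\ref{diag}, $A_\sigma+\ii\tau S:\cX\to\cX^*$ has the bounded inverse
\[
r_\sigma=R_\sigma^{-1}(A_{\dg,\sigma}+\ii\tau S)^{-1}R_\sigma^{-1}.
\]
By the spectral theorem,
$\frac1\pi\int_{1/n<|\tau|<n}r_\sigma\,\dd\tau\to R_\sigma^{-2}$ strongly on
$\cW\oplus\bar\cW$. For $\sigma=0$ the limit is $\one$.

The operator $L_\sigma:=r_\sigma A_0^\hf$ is bounded on $\cW\oplus\bar\cW$, so
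$r_\sigma Z=L_\sigma F$ is Hilbert--Schmidt. Put
$M:=FL_0=KA_0(A_0+\ii\tau S)^{-1}$, so that $\|M\|\leq a$. The resolvent identity
reads $L_\sigma-L_0=-\sigma L_0FL_\sigma$, and it implies
$FL_\sigma=(\one+\sigma M)^{-1}M$. For every Hilbert--Schmidt $Y$,
\begin{equation}\label{planch}
\int\|YL_0\|_2^2\,\dd\tau=\int\Tr Y\frac{A_0}{A_0^2+\tau^2}Y^*\,\dd\tau
=\pi\|Y\|_2^2 .
\end{equation}
In particular, $\|M\|_2^2$ is integrable in $\tau$. Since
$\Tr(r_\sigma Z)^2=\Tr M^2(\one+\sigma M)^{-2}$, the integral in \eqref{main2}
converges absolutely.

We claim that for every Hilbert--Schmidt $Y$,
\[
(X_\sigma^-|Y)_2=\frac1\pi\int\Tr Y(L_\sigma-L_0)\,\dd\tau
=-\frac\sigma\pi\int\Tr YL_0(\one+\sigma M)^{-1}M\,\dd\tau .
\]
By \eqref{planch} and the Schwarz inequality, the integral converges absolutely and
is continuous in $Y$. So it suffices to take $Y=|\xi)(\zeta|$ with $\xi\in\cX$, and
then the claim follows from the strong limit above.

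Now take $Y=F$. By \eqref{XF} the left-hand side is $-4\mu(\sigma)$. The derivative
of $\sigma(\one+\sigma M)^{-1}$ in $\sigma$ is $(\one+\sigma M)^{-2}$, so Fubini's
theorem and integration by parts give
\[
4\pi\int_0^1\mu(\sigma)\,\dd\sigma
=\int\!\dd\tau\!\int_0^1\!\dd\sigma\,\sigma\Tr M^2(\one+\sigma M)^{-1}
=\int\!\dd\tau\!\int_0^1\!\dd\sigma\,(1-\sigma)\Tr(r_\sigma Z)^2 .\qedhere
\]
\end{proof}

\subsection{Implementability and dynamics}\label{sub-dyn}

The proof of \eqref{main1} and \eqref{main2} is complete. We now draw two further
consequences of the Sylvester equation. In \cite{NNS,De} the next estimate has the
constant $\frac2{1-a}$. It does not require (B).

\begin{theorem}\label{shale}
If $k$ is Hilbert--Schmidt, then $\|q\|_2\leq\frac1{2\sqrt{1-a^2}}\|k\|_2$. Hence
$R$ is implementable.
\end{theorem}

\begin{proof}
For $z\in\Dom\omega^\hf$, identity \eqref{forms} with $\xi=\zeta=R^{-1}(0,\bar z)$
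gives
\[
\|\omega^\hf z\|^2\geq\|h^\hf q\bar z\|^2-2a\|h^\hf q\bar z\|\|h^\hf pz\|
+\|h^\hf pz\|^2\geq(1-a^2)\|h^\hf pz\|^2 .
\]
So $\ell_n:=\bar h^\hf\bar p\,\bar\omega^{-\hf}Q_n$ has norm at most
$(1-a^2)^{-\hf}$. In particular, $y_n$ and $x_n$ are Hilbert--Schmidt. Equation
\eqref{sylv} can be written as
\[
h^\hf x_n\bar\omega^{-\hf}+h^{-\hf}x_n\bar\omega^\hf=P_nk\ell_n .
\]
The two terms on the left have scalar product $\|x_n\|_2^2$. Since
$4\Re(x|y)_2\leq\|x+y\|_2^2$, we get $4\|x_n\|_2^2\leq(1-a^2)^{-1}\|k\|_2^2$. Let
$n\to\infty$.
\end{proof}

Put $B:=AS=RA_\dg SR^{-1}$. It generates the symplectic group
$\ee^{\ii tB}=R(\ee^{\ii t\omega}\oplus\ee^{-\ii t\bar\omega})R^{-1}$. Part (1) of
the next theorem is the diagonalization statement of \cite[Thm 2]{NNS}. Part (2)
says that $\Hn$ is the normally ordered quantization of $B$ in the sense of
\cite{De}.

\begin{theorem}
Assume {\rm(B)} and put $E:=\inf\Hn$.
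\begin{enumerate}
\item[\rm(1)] If $q$ is Hilbert--Schmidt and $U$ implements $R$, then
$\Hn=U\dd\Gamma(\omega)U^*+E$.
\item[\rm(2)] In all cases $\ee^{\ii t\Hn}$ implements $\ee^{\ii tB}$, and
$\frac{\dd}{\dd t}(\Omega|\ee^{\ii t\Hn}\Omega)\big|_{t=0}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use the operator $\hat{\mathbf a}$ of \eqref{bolda}. For $\Psi\in\cF(\cD)$
we have $(\one\otimes U)\hat{\mathbf a}U^*\Psi=\hat b_{p,q}\Psi$. Indeed, pairing
either side with $w$ in the first factor gives
$(\hat a(pw)+\hat a^*(q\bar w))\Psi$. By Lemma~\ref{square}, \eqref{clsq} and
Theorem~\ref{main},
\[
\|\dd\Gamma(\omega)^\hf U^*\Psi\|^2
=\|\hat b_{\omega^\hf p,\,\omega^\hf q}\Psi\|^2=\Hn[\Psi]-E\|\Psi\|^2 .
\]
So the closed form of $U\dd\Gamma(\omega)U^*$ extends that of $\Hn-E$. Similarly,
for $\Phi\in\cF(\Dom\omega^\hf)$ the vector
$(\one\otimes U^*)\hat{\mathbf a}U\Phi=\hat b_{p,-q}\Phi$ lies in
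$\Dom(h^\hf\otimes\one)$, because $p\Dom\omega^\hf\subset\cD$ and $h^\hf q$ is
Hilbert--Schmidt. Thus the form domain of $\Hn$ contains $U\cF(\Dom\omega^\hf)$,
which is a form core for $U\dd\Gamma(\omega)U^*$. Hence the two forms coincide.

(2) If $q$ is Hilbert--Schmidt, the first claim follows from (1), since
$\ee^{\ii t\dd\Gamma(\omega)}$ implements
$\ee^{\ii t\omega}\oplus\ee^{-\ii t\bar\omega}$. In general, let $\epsilon>0$. The
pair $(h+\epsilon,g)$ satisfies (A) and (B), and its block $q$ is Hilbert--Schmidt
by Proposition~\ref{key}. So the form sum $\Hn+\epsilon N$ generates a group
implementing $\ee^{\ii t(B+\epsilon S)}$. As $\epsilon\searrow0$, we have
$\ee^{\ii t(\Hn+\epsilon N)}\to\ee^{\ii t\Hn}$ strongly, by monotone convergence of
forms. Also $\ee^{\ii t(B+\epsilon S)}\to\ee^{\ii tB}$ in norm, because $S$ is
bounded. Hence the relation \eqref{weyl} passes to the limit. The last claim holds
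because $\Omega$ lies in the form domain of $\Hn$ and $\Hn[\Omega]=0$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Operators and forms}

\begin{lemma}\label{factor}
Let $X,Y$ be injective self-adjoint operators with the same domain, and suppose
that $c^{-1}\|Y\xi\|\leq\|X\xi\|\leq c\|Y\xi\|$ on it. Then $X=TY=YT^*$ for a
unique bounded $T$, and $\|T^{\pm1}\|\leq c$.
\end{lemma}

\begin{proof}
Both ranges are dense, so $Y\xi\mapsto X\xi$ extends to an invertible $T$ with the
stated bounds. Taking adjoints in $X=TY$ gives $X=YT^*$.
\end{proof}

\noindent{\em Heinz inequality} \cite[Prop. 10.14]{Sch}. Let $X,Y\geq0$ be
self-adjoint, with $\Dom Y\subset\Dom X$ and $\|X\xi\|\leq\|Y\xi\|$ on $\Dom Y$.
Then $X^\hf$ and $Y^\hf$ satisfy the same two conditions.

\medskip\noindent{\em KLMN theorem} \cite[Thm X.17]{RS}. Add to a closed
nonnegative form a symmetric form of relative bound less than $1$. The sum is
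closed and semibounded on the same domain, and has the same cores.

\medskip\noindent{\em Monotone convergence} \cite[Thm VIII.3.11]{Ka},
\cite[Thm VIII.21]{RS}. Suppose that closed forms with a common domain decrease on
it to a closed semibounded form, and that this domain is a core for the limit. Then
the unitary groups of the associated operators converge strongly.

\subsection{Fock spaces}

The following facts can be found in \cite{DG}. For $\Phi\in\Dom N^\hf$ and a
self-adjoint $x\geq0$ on $\cW$,
\begin{equation}\label{bolda}
\|\dd\Gamma(x)^\hf\Phi\|=\|(x^\hf\otimes\one)\hat{\mathbf a}\Phi\|,\qquad
\hat{\mathbf a}\Phi:=\sum_ie_i\otimes\hat a_i\Phi .
\end{equation}
Here each side is $+\infty$ outside the respective domain. (On $n$-particle vectors
$\hat{\mathbf a}$ is $\sqrt n$ times the inclusion into
$\cW\otimes\Gs(\cW)$.)

For $\xi=(w,\bar w)$ let $\hat\phi(\xi)$ be the closure of $\hat a^*(w)+\hat a(w)$.
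The map $\xi\mapsto\ee^{\ii\hat\phi(\xi)}$ is strongly continuous. A unitary $U$
{\em implements} a symplectic $R$ if, for all such $\xi$,
\begin{equation}\label{weyl}
U\ee^{\ii\hat\phi(\xi)}U^*=\ee^{\ii\hat\phi(R\xi)} .
\end{equation}

\noindent{\em Shale's theorem} \cite{Sh}, \cite[Chap. 11]{DG}. A transformation $R$
of the form \eqref{pq} has an implementer $U$ if and only if $q$ is
Hilbert--Schmidt. In that case, on $\Dom N^\hf$,
\begin{equation}\label{impl}
U\hat a(w)U^*=\hat a(pw)+\hat a^*(q\bar w),\qquad
U^*\hat a(w)U=\hat a(pw)-\hat a^*(q\bar w),
\end{equation}
and the adjoint relations hold as well. Summing squared norms over a basis shows
that $U$ and $U^*$ preserve $\Dom N^\hf$.

\end{document}
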